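\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\usepackage{tcolorbox}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\rx}{\mathsf{Rx}}
\newcommand{\ravg}{r_{\mathrm{avg}}}
\newcommand{\xb}{\pmb{x}}
\newcommand{\yb}{\pmb{y}}
\newcommand{\cb}{\pmb{c}}
\newtcolorbox{result}{colback=white,boxsep=3pt,left=2pt,right=2pt,top=2pt,bottom=2pt}

\title{A Counting Proof of the Locality-Rate Trade-off\\ for Index Coding on Directed Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The locality of an index code is the largest number of broadcast symbols that a receiver reads for each message symbol it recovers. Natarajan, Krishnan, Lalitha and Dau determined the optimal trade-off between locality and broadcast rate for linear codes on directed cycles, and for all codes on the directed $3$-cycle. We give a short counting proof of their theorem. It uses neither linear algebra nor entropy, and it applies to all codes on cycles of every length $N \geq 3$, which settles a question that they left open. The converse rests on one observation: when one message is held fixed, the other receivers can jointly recover all their demands from the symbols that they themselves read. The same method gives short proofs of the other three optimality theorems of their paper.
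\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} index coding~\cite{BK,BBJK}, a server broadcasts one codeword to several receivers, each of which wants one message and already knows some of the others. Coding across messages shortens the broadcast, but it may force a receiver to read many more symbols than it wants. A \emph{locally decodable} index code limits this cost. Its performance is described by the \emph{rate} $\beta$, which is the length of the broadcast, and the \emph{locality} $r$, which is the largest number of symbols read by a receiver, both divided by the message length.

Haviv and Langberg~\cite{HL} introduced local decodability in their study of index coding on random graphs. Natarajan, Krishnan, Lalitha and Dau~\cite{NKLD}, building on the conference papers~\cite{NKL,NDKL}, formulated the trade-off between $\beta$ and $r$ and determined it in several cases. Joy and Natarajan~\cite{JN} treated locality one for three receivers with multiple demands.

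The central trade-off theorem of~\cite{NKLD} concerns the directed $N$-cycle. It states that the optimal rate of vector linear codes with locality at most $r$ is
\begin{equation*}
\max\left\{\frac{N(N-1-r)}{N-2},\,N-1\right\}.
\end{equation*}
The converse in~\cite{NDKL,NKLD} starts from an algebraic criterion for decodability. It brings the encoder matrix into a normal form by a subspace argument, removes linearly dependent queries, and then combines the rank of a block matrix with a count of the queries. For $N=3$, a separate argument by symmetrization and entropy inequalities covers non-linear codes. Non-linear codes with $N>3$ are left open in~\cite[Remark~3 and Section~VIII-B]{NKLD}. We know of no other proof of the theorem, and of no earlier solution of this case.

\subsection*{Contributions}

We prove the formula above for all codes and all $N \geq 3$ (Theorem~\ref{thm:cycle}). The entire proof consists of Lemma~\ref{lem:acyclic} and Sections~\ref{sec:converse} and~\ref{sec:achievability}, and it invokes no outside result. Of the steps in the earlier converse, only the count of the queries remains. The others are replaced by the pigeonhole principle.

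The ingredients are known. Lemma~\ref{lem:acyclic} is the acyclic induced subgraph bound of Bar-Yossef, Birk, Jayram and Kol~\cite{BBJK}, applied to the part of the codeword that a set of receivers reads. This restriction is made for scalar linear codes in~\cite[Lemma~10]{NKLD}. The count of the queries is that of~\cite[Lemma~6]{NKLD}. Our code is the usual cycle code, time-shared as in~\cite[Lemma~8]{NKL} and written as a single array. The new step is to apply the acyclic bound to the queries of every set of $N-1$ receivers, after which the structure of the encoder plays no role.

Section~\ref{sec:further}, which is not needed for Theorem~\ref{thm:cycle}, derives the remaining optimality theorems of~\cite{NKLD} by the same method. Table~\ref{table:summary} lists the results.

\begin{table}[!t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|p{3.5cm}|}
\hline
\textsc{Result} & \textsc{Implies, in~\cite{NKLD}} & \textsc{Also covers} \\
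\hline\hline
Theorem~\ref{thm:cycle} & Theorems 4 and 5 & Non-linear codes for $N>3$ \\
\hline
Theorem~\ref{thm:unit} & Theorem 1 & (Same statement) \\
\hline
Theorem~\ref{thm:scalar} & Theorem 6 & Non-linear codes; minrank below $N-1$ \\
\hline
Theorem~\ref{thm:feasible} & Theorem 7 & Non-linear codes; all rates and message lengths \\
\hline
\end{tabular}
\caption{The results of this paper and their earlier counterparts.}
\label{table:summary}
\end{table}

\emph{Notation:} We write $[N]=\{1,\dots,N\}$, and $\Fb_q$ is the field with $q$ elements. Vectors are set in bold. An index set used as a subscript selects a subfamily, as in $\cb_R=(c_k, k \in R)$ and $\xb_S=(\xb_i, i \in S)$.

\section{System Model \& Preliminaries}

We use the model of~\cite{NKLD}. There are $N$ messages $\xb_1,\dots,\xb_N \in \Ac^M$, where $\Ac$ is a finite alphabet with $|\Ac| \geq 2$. Receiver $\rx_i$ wants $\xb_i$ and knows $\xb_{K_i}$, where $K_i \subseteq [N] \setminus \{i\}$. The \emph{side information graph} $G$ has vertex set $[N]$ and an edge from $i$ to each $j \in K_i$.

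A \emph{valid index code} consists of an arbitrary map from the messages to a codeword $\cb \in \Ac^\ell$, together with \emph{query sets} $R_1,\dots,R_N \subseteq [\ell]$, such that $\xb_i$ is a function of $(\cb_{R_i},\xb_{K_i})$ for every $i$. The code is \emph{linear} if $\Ac=\Fb_q$ and the encoding map is $\Fb_q$-linear, and it is \emph{scalar} if $M=1$. Its rate, locality and average locality are
\begin{equation*}
\beta=\frac{\ell}{M}, \qquad r=\max_{i}\frac{|R_i|}{M}, \qquad \ravg=\sum_{i}\frac{|R_i|}{NM}.
\end{equation*}
Deleting a symbol that nobody queries lowers the rate and preserves the localities. We therefore assume, as in~\cite{NKLD}, that every symbol is queried.

\begin{definition}
For $r \geq 1$, let $\beta_G^*(r)$ be the infimum of the rates of valid codes for $G$, over all $M \geq 1$, with locality at most $r$. Let $\beta_{G,q}^*(r)$ be the same infimum over linear codes on $\Fb_q$.
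\end{definition}

Our constructions use only addition and subtraction. They are linear when $\Ac=\Fb_q$, and any other alphabet is identified with the integers modulo $|\Ac|$.

For $S \subseteq [N]$, put $R(S)=\bigcup_{i \in S}R_i$.

\begin{lemma} \label{lem:acyclic}
If $S$ induces an acyclic subgraph of $G$, then every valid code satisfies $|R(S)| \geq M|S|$.
\end{lemma}
\begin{proof}
Order $S$ so that every edge within $S$ points to an earlier vertex, and fix the values of the messages outside $S$. Given $\cb_{R(S)}$, the receivers in $S$ can decode one after another, because the side information of each is either fixed or already decoded. Hence $\xb_S \mapsto \cb_{R(S)}$ is an injection from $\Ac^{M|S|}$ into $\Ac^{|R(S)|}$.
\end{proof}

\section{Locality-Rate Trade-off of Directed Cycles} \label{sec:cycles}

In this section $G$ is the directed $N$-cycle, so that $K_i=\{i+1\}$ with receiver indices taken modulo $N$. We state the theorem, and then prove its converse and achievability parts in turn.

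\begin{result}
\begin{theorem} \label{thm:cycle}
Let $G$ be the directed cycle of length $N \geq 3$. For every alphabet $\Ac$, every finite field $\Fb_q$ and every $r \geq 1$, both $\beta_G^*(r)$ and $\beta_{G,q}^*(r)$ are equal to
\begin{equation} \label{eq:tradeoff}
\max\left\{\frac{N(N-1-r)}{N-2},\,N-1\right\}.
\end{equation}
\end{theorem}
\end{result}

\subsection{Converse} \label{sec:converse}

Take any valid code with locality at most $r$, and let $p_j$ be the number of symbols queried by $\rx_j$ alone. The other $N-1$ receivers induce a directed path and together query $\ell-p_j$ symbols. By Lemma~\ref{lem:acyclic},
\begin{equation} \label{eq:private}
\ell-p_j \geq (N-1)M \quad \text{for every } j \in [N].
\end{equation}
In particular, $\beta \geq N-1$. Exactly $\sum_j p_j$ symbols are queried once, and the rest are queried at least twice. Therefore
\begin{equation} \label{eq:count}
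\sum_{i}|R_i| \geq 2\ell-\sum_{j}p_j \geq N(N-1)M-(N-2)\ell,
\end{equation}
where the second step uses~\eqref{eq:private}. The left side is at most $NMr$. Dividing by $M$ gives $(N-2)\beta \geq N(N-1-r)$, so $\beta$ is at least~\eqref{eq:tradeoff}. \hfill$\square$

\subsection{Achievability} \label{sec:achievability}

Form the $N \times M$ array whose $i$th row is $\yb_i=\xb_i-\xb_{i+1}$. Since $\rx_i$ knows $\xb_{i+1}$, it needs only row $i$. Every column of the array sums to zero.

Choose an integer $a$ with $0 \leq a \leq M/N$. Withhold $a$ entries from each row, no two withheld entries lying in the same column, and broadcast the remaining $N(M-a)$ entries. Each receiver reads the $M-a$ transmitted entries of its row, and recovers each withheld entry from the other $N-1$ entries of that column. With $t=a/M$, the code has
\begin{equation*}
\text{locality } 1+(N-2)t \quad \text{and} \quad \text{rate } N(1-t).
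\end{equation*}
Every rational $t \in [0,1/N]$ arises in this way. Given $r \geq 1$, let $t$ approach $t_0=\min\{(r-1)/(N-2),\,1/N\}$ through rationals in $[0,t_0]$. The locality stays at most $r$, and the rate tends to $N(1-t_0)$, which equals~\eqref{eq:tradeoff}. This completes the proof of Theorem~\ref{thm:cycle}. \hfill$\square$

\begin{example}
For $N=M=3$ and $a=1$, we may broadcast the six entries
\begin{equation*}
\begin{bmatrix}
\cdot & y_{1,2} & y_{1,3} \\
y_{2,1} & \cdot & y_{2,3} \\
y_{3,1} & y_{3,2} & \cdot
\end{bmatrix}.
\end{equation*}
Receiver $\rx_i$ reads row $i$ and column $i$, so $(r,\beta)=(4/3,2)$. Every symbol is read exactly twice, and equality holds throughout~\eqref{eq:private} and~\eqref{eq:count}.
\end{example}

\begin{remark}
Inequality~\eqref{eq:private} is reached in~\cite[Section~IV-B]{NKLD} for linear encoders in normal form. The argument there shows that the $p_j$ symbols read only by $\rx_j$ contribute $p_j$ further dimensions to the column space of the encoder. This requires control over what those symbols contain, which is the purpose of the normal form~\cite[Theorem~3]{NKLD}. We discard those symbols and bound the number of the remaining ones, so their content does not matter.
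\end{remark}

\section{Further Optimality Results} \label{sec:further}

We now apply the method to the other three settings solved in~\cite{NKLD}. The codes below are those of~\cite{NKLD} or time-shared versions of them, and we include their descriptions to keep the proofs complete.

\subsection{Locality One}

The \emph{interference graph} $\bar{G}_u$ is the undirected graph on $[N]$ in which distinct $i$ and $j$ are adjacent unless both $i \in K_j$ and $j \in K_i$. An \emph{$\ell:M$ coloring} assigns an $M$-element subset of $[\ell]$ to each vertex so that adjacent vertices receive disjoint sets. The fractional chromatic number $\chi_f$ is the infimum of $\ell/M$ over such colorings.

\begin{result}
\begin{theorem}[\cite{NKL,NKLD}] \label{thm:unit}
Every side information graph $G$ satisfies $\beta_G^*(1)=\chi_f(\bar{G}_u)$.
\end{theorem}
\end{result}
\begin{proof}
\emph{Converse:} If the locality is at most one, Lemma~\ref{lem:acyclic} with $S=\{i\}$ gives $|R_i|=M$. If $i$ and $j$ are adjacent in $\bar{G}_u$, then $\{i,j\}$ is acyclic in $G$. Thus $|R_i \cup R_j| \geq 2M$, and $R_i$ and $R_j$ are disjoint. The query sets therefore form an $\ell:M$ coloring.

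\emph{Achievability:} Given an $\ell:M$ coloring $R_1,\dots,R_N$, label the symbols of $\xb_i$ as $x_{i,k}$, $k \in R_i$, and send $c_k=\sum_{i:\,k \in R_i}x_{i,k}$. Receivers that share a color know each other's messages, so $\rx_i$ decodes from $\cb_{R_i}$.
\end{proof}

\subsection{Scalar Codes of Length $N-1$}

The next statement is proved in~\cite[Theorem~6]{NKLD} for linear codes on graphs of minrank $N-1$, that is, graphs whose shortest scalar linear code has length $N-1$. Neither restriction is needed.

\begin{result}
\begin{theorem} \label{thm:scalar}
Suppose that the shortest directed cycle of $G$ has length $N_c \geq 3$. Every valid scalar code with $\ell \leq N-1$ satisfies
\begin{equation*}
r \geq 2 \quad \text{and} \quad \ravg \geq \frac{N+N_c-2}{N}.
\end{equation*}
Over any $\Fb_q$, a scalar linear code of length $N-1$ attains both bounds.
\end{theorem}
\end{result}
\begin{proof}
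\emph{Converse:} Since $\ell<N$, there is a minimal set $S$ with $|R(S)|<|S|$. By Lemma~\ref{lem:acyclic} it contains a cycle, so $|S| \geq N_c$. For each $j \in S$, minimality gives
\begin{equation*}
|R(S \setminus \{j\})| \geq |S|-1 \geq |R(S)|.
\end{equation*}
Hence $|R(S)|=|S|-1$ and $R(S \setminus \{j\})=R(S)$ for all $j \in S$. Each symbol in $R(S)$ is thus queried by at least two members of $S$. Every receiver outside $S$ makes at least one query, so
\begin{equation*}
\sum_i |R_i| \geq 2(|S|-1)+N-|S| \geq N+N_c-2.
\end{equation*}
This exceeds $N$, so some $|R_i|$ is at least $2$.

\emph{Achievability:} Label a shortest cycle $1,\dots,N_c$ in the direction of its edges. Send $x_i-x_1$ for $2 \leq i \leq N_c$, and send the messages off the cycle uncoded. Each receiver on the cycle needs the difference between its message and the next one. This takes one query for $\rx_1$ and $\rx_{N_c}$, and two for the others. The receivers off the cycle make one query each.
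\end{proof}

\begin{remark}
By Lemma~\ref{lem:acyclic}, the query sets here satisfy Hall's condition on subfamilies of size at most $N_c-1$. Such set systems are the \emph{combinatorial batch codes} of Paterson, Stinson and Wei~\cite{PSW}. The bound $N+N_c-2$ is their minimum storage for $N$ items, $N-1$ servers and batch size $N_c-1$.
\end{remark}

\subsection{Individual Receiver Localities on Directed Cycles}

Inequalities~\eqref{eq:private} and~\eqref{eq:count} remain sharp when the message length is prescribed and each receiver has its own budget of queries.

\begin{result}
\begin{theorem} \label{thm:feasible}
Let $G$ be the directed $N$-cycle, $N \geq 2$, and let $M,L,b_1,\dots,b_N$ be positive integers. A valid code with message length $M$, length $\ell \leq L$ and $|R_i| \leq b_i$ for all $i$ exists if and only if $L \geq (N-1)M$, every $b_i \geq M$, and
\begin{equation} \label{eq:budget}
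\sum_i (b_i-M) \geq (N-2)(NM-L).
\end{equation}
When $\Ac=\Fb_q$, the code can be taken to be linear.
\end{theorem}
\end{result}
\begin{proof}
\emph{Converse:} The three conditions follow from~\eqref{eq:private}, Lemma~\ref{lem:acyclic} and~\eqref{eq:count}, respectively. The derivations of~\eqref{eq:private} and~\eqref{eq:count} also hold for $N=2$.

\emph{Achievability:} Let $d=NM-L$, so that $d \leq M$. If $d \leq 0$, send the messages uncoded. Otherwise,~\eqref{eq:budget} lets us choose $d$ sequences in $[N]^{N-2}$ in which each $i$ occurs at most $b_i-M$ times in total. The Pr\"ufer correspondence~\cite{Pr} assigns to each sequence a tree on $[N]$ in which the degree of $i$ is one more than its number of occurrences in that sequence.

Use these trees to encode $d$ columns of the array of Section~\ref{sec:achievability}, one tree per column, and send the other columns in full. To encode a column $(y_1,\dots,y_N)$, root its tree at $N$, and let $z_v$ be the sum of the $y_i$ over $v$ and its descendants. Since $z_N=0$, we send only $z_1,\dots,z_{N-1}$. The identity
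\begin{equation*}
y_v=z_v-\sum_{w \text{ a child of } v}z_w
\end{equation*}
shows that $\rx_v$ recovers $y_v$ with as many queries as its degree. The total length is $NM-d=L$, and $\rx_i$ makes at most $M+(b_i-M)=b_i$ queries.
\end{proof}

For $M=1$ and $L=N-1$, the conditions reduce to $\sum_i b_i \geq 2(N-1)$, which is~\cite[Theorem~7]{NKLD}. The tree encoding is a reformulation of the bipartite graph construction used there.

\section{Discussion}

On directed cycles, the optimal trade-off is forced by the sizes of the unions of the query sets. Non-linear codes offer no advantage at any locality or message length.

The converse extends to any graph whose vertices can be partitioned into $g \geq 3$ classes $F_1,\dots,F_g$, each of which meets every directed cycle. If $p_j$ counts the symbols queried only by members of $F_j$, then Lemma~\ref{lem:acyclic} gives $\ell-p_j \geq (N-|F_j|)M$. The count in~\eqref{eq:count} then yields
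\begin{equation*}
(g-2)\beta+N\ravg \geq (g-1)N.
\end{equation*}

For general graphs the method has a limit. If the largest acyclic induced subgraph has $\alpha$ vertices, then the sets $R_1=\dots=R_N=[\alpha M]$ satisfy all the inequalities of Lemma~\ref{lem:acyclic}. For $r \geq \alpha$, these inequalities therefore give only the classical bound $\beta \geq \alpha$, and graphs on which that bound is loose need further ideas.

\begin{thebibliography}{9}

\bibitem{BK}
Y.~Birk and T.~Kol, ``Informed-source coding-on-demand (ISCOD) over broadcast channels,'' in \emph{Proc. IEEE INFOCOM}, 1998.

\bibitem{BBJK}
Z.~Bar-Yossef, Y.~Birk, T.~S. Jayram, and T.~Kol, ``Index coding with side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~3, pp.~1479--1494, 2011.

\bibitem{HL}
I.~Haviv and M.~Langberg, ``On linear index coding for random graphs,'' in \emph{Proc. IEEE ISIT}, 2012, arXiv:1107.0390.

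\bibitem{NKLD}
L.~Natarajan, P.~Krishnan, V.~Lalitha, and H.~Dau, ``Locally decodable index codes,'' arXiv:1910.08745, 2019.

\bibitem{NKL}
L.~Natarajan, P.~Krishnan, and V.~Lalitha, ``On locally decodable index codes,'' in \emph{Proc. IEEE ISIT}, 2018, arXiv:1801.03895.

\bibitem{NDKL}
L.~Natarajan, H.~Dau, P.~Krishnan, and V.~Lalitha, ``Locality in index coding for large min-rank,'' in \emph{Proc. IEEE ISIT}, 2019, arXiv:1901.05908.

\bibitem{JN}
S.~K. Joy and L.~Natarajan, ``Index codes with minimum locality for three receiver unicast problems,'' arXiv:1904.04753, 2019.

\bibitem{PSW}
M.~B. Paterson, D.~R. Stinson, and R.~Wei, ``Combinatorial batch codes,'' \emph{Adv. Math. Commun.}, vol.~3, no.~1, pp.~13--27, 2009.

\bibitem{Pr}
H.~Pr\"ufer, ``Neuer Beweis eines Satzes \"uber Permutationen,'' \emph{Arch. Math. Phys.}, vol.~27, 1918.

\end{thebibliography}

\end{document}
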